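\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complete damping of plasma oscillations]
{Complete damping of plasma oscillations in semiclassical scalar QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Schwinger effect, backreaction, quantum Vlasov equation, collisionless damping, reflectionless potentials.}

\begin{abstract}
We prove that the electric field $E=-A'$ in the backreaction problem for Schwinger pair creation,
$$
w''+\omega^2w=0,\qquad \omega^2=(k-A)^2+|\xi|^2+m^2,\qquad
A''=\kappa\int (k-A)\Big(2|w|^2-\frac1\omega\Big)\,d\mu ,
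$$
tends to zero as $t\to\infty$, for every charge and every initial field strength. The result holds for the vacuum in space dimension $n\ge2$ and for all mixed states of finite energy in dimension $n\ge1$, with a cutoff on the transverse momenta when $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the quantum Vlasov system of scalar electrodynamics
\begin{gather}
f'=\tfrac12W\Re\zeta,\qquad \zeta'=2i\omega\zeta+W(1+2f),\label{QV}\\
A'=-E,\qquad E'=-\kappa\int\frac p\omega\,(2f+\Re\zeta)\,d\mu,\label{MX}
\end{gather}
for $t\ge0$, where $m,\kappa>0$ and
$$
p=k-A(t),\qquad \omega=\sqrt{p^2+|\xi|^2+m^2},\qquad W=\frac{\omega'}\omega=\frac{pE}{\omega^2}.
$$
Here $A(t)$ and $E(t)$ are the potential and the strength of a homogeneous electric field in $\R^n$, multiplied by the charge, and $\kappa$ is the square of the charge. The functions $f(t,k,\xi)\ge0$ and $\zeta(t,k,\xi)\in\C$ are the density and the correlation of the pairs with longitudinal momentum $k\in\R$ and transverse momentum $\xi\in\R^{n-1}$. The measure is
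$$
d\mu=(2\pi)^{-n}\,dk\,d\xi\quad\text{on}\quad\R\times\{|\xi|<\Lambda\}.
$$
For $n=1$ the variable $\xi$ is absent, and for $n=2$ we allow $0<\Lambda\le\infty$. For $n\ge3$, where the charge renormalization diverges, $\Lambda$ is any finite positive number and $\kappa$ refers to the bare charge.

F.~Cooper and E.~Mottola \cite{CM} formulated the reaction of Schwinger's pairs \cite{S} on the field as an initial value problem. Y.~Kluger, J.\,M.~Eisenberg, B.~Svetitsky, F.~Cooper and E.~Mottola \cite{KESCM} solved it numerically and found that a burst of pair creation is followed by plasma oscillations. The kinetic form \eqref{QV} is derived in \cite{KME}.

It is then natural to ask whether these oscillations die out. The system is Hamiltonian and reversible, it has no collisions, and an oscillation of frequency below $2m$ creates no pairs to first order in its amplitude. An apparently irreversible flow of energy from the field to the particles was observed numerically in \cite{HKMP}, while the possibility of a recurrence at very late times is discussed in \cite{KME}. In the simulations of \cite{PNLAN} the amplitude appears to approach an asymptotic value, and in \cite{B} damping is obtained by adding a collision term. We know of no rigorous result on the limit $t\to\infty$, even for small data.

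\medskip

We prove that the damping is complete. We first specify the data and the solutions.

\begin{Def}\label{data}
The initial data $A(0)=0$, $E_0\in\R$, $f_0\ge0$, $\zeta_0$ are admissible if $f_0,\zeta_0$ are measurable and
\begin{equation}\label{adm}
|\zeta_0|^2\le4f_0(1+f_0),\qquad
\mathcal E:=\frac12E_0^2+2\kappa\int\omega_0f_0\,d\mu<\infty,
\end{equation}
where $\omega_0=\omega|_{t=0}$. They are mixed if the first inequality is strict on a set of positive measure. The vacuum is the case $f_0=\zeta_0=0$.

A solution consists of a continuous function $E$, of $A=-\int_0^tE$, and of the solution $(f,\zeta)$ of the linear equations \eqref{QV}, such that $\int\omega f\,d\mu$ is locally bounded in $t$ and
\begin{equation}\label{MX2}
E(t)+P(t)=E_0+P(0)+\int_0^t(EG-J)\,ds,
\end{equation}
where
$$
J=2\kappa\!\int\frac p\omega f\,d\mu,\qquad
P=\kappa\!\int\frac p{2\omega^2}\Im\zeta\,d\mu,\qquad
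G=\kappa\!\int\frac{\omega^2-2p^2}{2\omega^4}\Im\zeta\,d\mu .
$$
\end{Def}

\begin{Rem}
The first inequality in \eqref{adm} is the uncertainty relation, and $J$ is the conduction current. Equation \eqref{MX2} is obtained from \eqref{MX} by writing $\Re\zeta=(\Im\zeta)'/2\omega$ and integrating by parts in $t$. In this form all the integrals converge absolutely when the energy is finite. We show in Proposition~\ref{gwp} that admissible data have a unique global solution, and that it conserves the energy.
\end{Rem}

The main result is the following.

\begin{Th}\label{T1}
Let the data be admissible and assume one of these conditions:
\begin{itemize}
\item[$a)$] $n\ge2$ and $\zeta_0=0$ on a set of positive measure, as for the vacuum;
\item[$b)$] $n\ge1$ and the data are mixed, as for a thermal state of any positive temperature.
\end{itemize}
Then $A$ is bounded and, as $t\to\infty$,
\begin{equation}\label{decay}
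E(t)\to0,\qquad J(t)\to0,\qquad 2\kappa\int\omega f\,d\mu\to\mathcal E .
\end{equation}
If $n\ge2$, moreover, $f(t,\cdot)$ converges locally in measure to a function $f_\infty$ which is finite almost everywhere.
\end{Th}

Thus all the energy of the field ends up in the particles. No smallness is required of $E_0$, $\kappa$ or $f_0$, and no regularity of the data. For the remaining data, which include the vacuum in dimension one, we have a weaker statement, which still excludes an undamped plasma oscillation.

\begin{Th}\label{T2}
Let $n\ge1$ and let the data be admissible.
\begin{itemize}
\item[$i)$] If $A$ is bounded, all the conclusions of Theorem~\ref{T1} hold.
\item[$ii)$] Suppose that $E(t_j+\cdot)\to E_\infty$ locally uniformly for some $t_j\to\infty$, and that $\int_0^tE_\infty$ is bounded for $t\ge0$. Then $E_\infty(t)\to0$ as $t\to\infty$. In particular, no nonzero periodic function of mean zero is such a limit.
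\end{itemize}
\end{Th}

The proof treats time as the space variable of a spectral problem, with the momentum as spectral parameter. The uncertainty relation and the energy bound control the transfer matrices of this problem. In Section~\ref{weyl} we show that such a bound makes every limit of translates of $A$ reflectionless. This is a version, for a quadratic pencil, of the theorem of C.~Remling \cite{R1,R2}, which rests on work of S.\,V.~Breimesser and D.\,B.~Pearson \cite{BP}. The use of transfer matrix bounds is in the spirit of \cite{LS}, and the strong convergence that gives $f_\infty$ is analogous to a result of S.~Khrushchev \cite{Kh}.

There are nonconstant potentials $A$ which are reflectionless at one momentum \cite{KS}. The main point, proved in Section~\ref{rigid}, is that no bounded nonconstant potential with bounded derivative is reflectionless at all large momenta. For this we continue the potential to complex times by a Fredholm determinant, following G.~Segal and G.~Wilson \cite{SW} (see also \cite{Ko}), and then show that the equation allows no poles. In Sections~\ref{energy} and \ref{concl} we return to \eqref{QV}, \eqref{MX}.

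We do not obtain a rate of decay, and we do not know whether $A$ is always bounded for the vacuum when $n=1$. The argument does not apply to fermions, whose transfer matrices are unitary whatever the field.

\section{The Weyl functions for an oscillator equation}\label{weyl}

This section concerns the linear equation
\begin{equation}\label{osc}
w''+Q(t,\lambda)\,w=0,\qquad Q(t,\lambda)=(\lambda-a(t))^2+V(t),
\end{equation}
where $\lambda\in\C$ and $a,V$ are real, bounded and continuous on $[0,\infty)$ or on $\R$. We denote by $T(t,s;\lambda)$ the matrix which takes $(w,w')(s)$ to $(w,w')(t)$. The quotient $Z=w'/w$ solves
\begin{equation}\label{ric}
Z'+Z^2+Q=0,
\end{equation}
and
\begin{equation}\label{flux}
\frac d{dt}\Im(\overline w\,w')=-\Im Q\;|w|^2 .
\end{equation}

Let $\C_+$ be the upper half-plane and $d$ its hyperbolic distance, so that
$$
2\sinh\frac{d(Z_1,Z_2)}2=\frac{|Z_1-Z_2|}{\sqrt{\Im Z_1\,\Im Z_2}}.
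$$
For real $\lambda$ the flow of \eqref{ric} acts on $\C_+$ by isometries. A lower case $z$ will denote the Cayley transform $(Z-i)/(Z+i)$ of the corresponding $Z$. We have $|z_1-z_2|\le d(Z_1,Z_2)$.

We fix $R\ge\sup|a|$ and introduce the quadrants
$$
\Omega_\pm=\{\lambda:\ \Re\lambda>R,\ \pm\Im\lambda>0\}.
$$

\begin{Lemma}\label{contr}
Let $\lambda\in\Omega_\pm$ and let $Z_1,Z_2$ solve \eqref{ric} with $Z_1(s),Z_2(s)\in\C_+$. Then $Z_1(t),Z_2(t)\in\C_+$ for $\pm(s-t)\ge0$, and
$$
d\big(Z_1(t),Z_2(t)\big)\le\frac C{|s-t|}\qquad\text{for}\quad\pm(s-t)\ge1 .
$$
The constant depends only on $R$, $\sup|V|$ and $\lambda$, and is locally bounded in $\lambda$.
\end{Lemma}

\begin{proof}
We have $\pm\Im Q\ge\delta:=2(\Re\lambda-R)|\Im\lambda|>0$. Write $Z_l=w_l'/w_l$. By \eqref{flux}, $\Im(\overline w_lw_l')$ increases as we move from $s$ to $t$, which proves the first assertion. If we normalize $w_l(t)=1$, we also get
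$$
\delta\|w_l\|^2\le\Im Z_l(t),
$$
with the $L^2$ norm on the interval between $s$ and $t$. When this interval has length at least one, $\|w_l'\|\le C(\|w_l\|+\|w_l''\|)\le C\|w_l\|$. The Wronskian $w_1w_2'-w_1'w_2$ is constant and equals $Z_2(t)-Z_1(t)$. Integrating it, we obtain
$$
|s-t|\,|Z_1(t)-Z_2(t)|\le C\|w_1\|\,\|w_2\|\le C\delta^{-1}\sqrt{\Im Z_1(t)\,\Im Z_2(t)},
$$
as required.
\end{proof}

\begin{Def}
For $\lambda\in\Omega_+$, the Weyl function $Z_+(t,\lambda)\in\C_+$ is the limit as $s\to+\infty$ of the solutions of \eqref{ric} with $Z(s)\in\C_+$. If the coefficients are defined on $\R$, the function $Z_-(t,\lambda)$ is defined in the same way for $\lambda\in\Omega_-$, with $s\to-\infty$.
\end{Def}

By Lemma~\ref{contr} these limits exist, do not depend on the values $Z(s)$, solve \eqref{ric}, and are holomorphic in $\lambda$. For real $\lambda>R$ the same symbols denote their nontangential boundary values, which exist almost everywhere.

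We shall use the following fact several times.
\begin{itemize}
\item[$(*)$] If a uniformly bounded sequence of holomorphic functions in a quadrant converges pointwise, then the boundary values converge weakly$^*$ in $L^\infty$ to those of the limit.
\end{itemize}
Indeed, after a conformal map onto the disc, all the Fourier coefficients converge.

Now let $a,V$ be given on $[0,\infty)$, and suppose that for some $t_j\to\infty$
\begin{equation}\label{transl}
a(t_j+\cdot)\to b,\qquad V(t_j+\cdot)\to U\qquad\text{locally uniformly in }\R .
\end{equation}
We write $\hat Z_\pm$ for the Weyl functions of the pair $(b,U)$. For $c\in\C_+$, let $Z^c(t,\lambda)$ be the solution of \eqref{ric} with $Z^c(0,\lambda)=c$. Then, for every $t\in\R$,
\begin{equation}\label{inside}
Z_+(t_j+t,\cdot)\to\hat Z_+(t,\cdot)\ \text{ in }\Omega_+,\qquad
Z^c(t_j+t,\cdot)\to\hat Z_-(t,\cdot)\ \text{ in }\Omega_- .
\end{equation}
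To see this, compare by Lemma~\ref{contr} with the solution which equals $i$ at time $t_j+t\pm N$, and let first $j$ and then $N$ tend to infinity.

\begin{Prop}\label{rem}
Assume \eqref{transl}, and let $I\subset(R,\infty)$ be a compact interval such that
\begin{equation}\label{growth}
\liminf_{s\to\infty}\int_I\|T(s,0;\lambda)\|\,d\lambda<\infty .
\end{equation}
Then:
\begin{itemize}
\item[$i)$] $Z_+(0,\lambda)\in\C_+$ for almost every $\lambda\in I$;
\item[$ii)$] for every $t\in\R$, $\hat z_+(t,\cdot)=\hat z_-(t,\cdot)$ almost everywhere in $I$;
\item[$iii)$] $z_+(t_j,\cdot)\to\hat z_+(0,\cdot)$ in $L^2(I)$.
\end{itemize}
\end{Prop}

\begin{proof}
$i)$ Take $s_l\to\infty$ along which the integrals in \eqref{growth} are bounded. Let $Z_l=w_l'/w_l$, with $w_l(s_l)=1$ and $w_l'(s_l)=i$. For real $\lambda$ we have $\Im(\overline w_lw_l')=1$ and $\|T^{-1}\|=\|T\|$, so that
$$
\frac1{1-|z_l(0,\lambda)|^2}=\frac{|w_l'(0)+iw_l(0)|^2}4\le\|T(s_l,0;\lambda)\|^2 .
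$$
By $(*)$, $z_l(0,\cdot)\to z_+(0,\cdot)$ weakly in $L^2(I)$. The function $(1-|z|^2)^{-1/2}$ is convex and lower semicontinuous on the closed disc. Its integral is therefore weakly lower semicontinuous, and
$$
\int_I(1-|z_+(0,\lambda)|^2)^{-1/2}\,d\lambda<\infty .
$$

$ii)$ Let $\varepsilon>0$. By $i)$ we can divide $I$, up to a null set, into countably many measurable sets $B$, on each of which $d(Z_+(0,\lambda),c)\le\varepsilon$ for some constant $c\in\C_+$. The boundary values $Z_+(t,\lambda)$ solve \eqref{ric}, because $T$ is continuous in $\lambda$. Since the flow is isometric,
\begin{equation}\label{close}
|z_+(t_j+t,\lambda)-z^c(t_j+t,\lambda)|\le\varepsilon\qquad\text{for }\lambda\in B .
\end{equation}
By \eqref{inside} and $(*)$, the two terms converge weakly to $\hat z_+(t,\cdot)$ and $\hat z_-(t,\cdot)$. Hence $|\hat z_+-\hat z_-|\le\varepsilon$ almost everywhere on each $B$, and $\varepsilon$ is arbitrary.

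$iii)$ The functions $z_+(t_j,\lambda)\,\overline{z^c(t_j,\bar\lambda)}$ are holomorphic and bounded in $\Omega_+$. By \eqref{inside}, $(*)$ and $ii)$, they converge weakly on $I$ to $|\hat z_+(0,\cdot)|^2$. Then \eqref{close} gives
$$
\limsup_{j\to\infty}\int_B|z_+(t_j,\lambda)|^2\,d\lambda\le\int_B|\hat z_+(0,\lambda)|^2\,d\lambda+\varepsilon|B| .
$$
We sum over $B$ and let $\varepsilon\to0$. Together with weak convergence, this bound on the norms gives strong convergence.
\end{proof}

\section{The rigidity of reflectionless potentials}\label{rigid}

We now take $V=M^2$ constant and write $k$ for the spectral parameter:
\begin{equation}\label{KG}
w''+\big((k-a(t))^2+M^2\big)w=0 .
\end{equation}
Throughout this section we assume that $a\in C^1([0,\infty))$ is real and bounded, that $a'$ is bounded and uniformly continuous, and that
\begin{equation}\label{growth2}
\liminf_{s\to\infty}\int_{-L}^L\|T(s,0;k)\|\,dk<\infty\qquad\text{for every }L>0 .
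\end{equation}
Our goal is to show that $a'(t)\to0$. We fix $R$ with
\begin{equation}\label{R}
R\ge\sup|a|,\qquad 2R>\sup|a'|+M^2+2,
\end{equation}
and we let $b$ be the limit in $C^1_{\rm loc}(\R)$ of a sequence $a(t_j+\cdot)$, with $t_j\to\infty$.

\begin{Lemma}\label{infty}
The equation
\begin{equation}\label{ricb}
Z'+Z^2+(k-b(t))^2+M^2=0
\end{equation}
has a solution $Z=i(k-b(t))+y(t,k)$ on $\R\times\{|k|>3R\}$ such that $y$ is bounded, holomorphic in $k$, and vanishes at $k=\infty$.
\end{Lemma}

\begin{proof}
Let $Z^{(s)}(t,k)$ be the solution of \eqref{ricb} which equals $i(k-b(s))$ at $t=s$. We study
\begin{equation}\label{defZ}
Z(t,k)=\lim_{s\to\pm\infty}Z^{(s)}(t,k),\qquad\pm\Im k>0,
\end{equation}
in the half-planes that surround the square $|\Re k|,|\Im k|\le R$.

\smallskip
$1)$ Let $\Re k>R$. Then $i(k-b(s))\in\C_+$, so the limit exists and equals $\hat Z_\pm(t,k)$. By Proposition~\ref{rem}, the bounded functions $\hat z_\pm(t,\cdot)$ have the same boundary values almost everywhere on $(R,\infty)$. By Morera's theorem they form a single holomorphic function, whose modulus is less than one by the maximum principle. Thus $Z(t,\cdot)$ extends to a holomorphic map of $\{\Re k>R\}$ into $\C_+$.

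\smallskip
$2)$ Let $\Re k<-R$. The function $-a$ satisfies the same assumptions as $a$, and the functions $Z^{(s)}$ associated with $-b$ are $\overline{Z^{(s)}(t,-\bar k)}$. By step $1)$, the limit \eqref{defZ} exists and extends to a holomorphic map of $\{\Re k<-R\}$ into the lower half-plane.

\smallskip
$3)$ Let $|\Im k|>R$. In terms of $y$, equation \eqref{ricb} reads
\begin{equation}\label{eqy}
y'=ib'-M^2-2i(k-b)y-y^2 .
\end{equation}
We follow it forward in time if $\Im k<0$ and backward if $\Im k>0$. In this direction the derivative of $|y|$ is at most
$$
-2|\Im k|\,|y|+\sup|b'|+M^2+|y|^2 .
$$
By \eqref{R}, the disc $|y|\le R/|\Im k|$ is invariant. The difference of two solutions in this disc decays exponentially, with rate at least $2|\Im k|-2>0$. Since $Z^{(s)}$ corresponds to $y(s)=0$, the limit \eqref{defZ} exists, is holomorphic, and satisfies
\begin{equation}\label{ysmall}
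|y(t,k)|\le R/|\Im k| .
\end{equation}

\smallskip
$4)$ We have shown that $y(t,\cdot)$ is holomorphic outside the square. Let $\Re k\ge2R$, $|\Im k|\le R$, and put $k_1=\Re k+2iR$. In the half-plane $\{\Re k>R\}$ the hyperbolic distance between $k$ and $k_1$ is $O(1/|k|)$. By the Schwarz--Pick lemma, the same is true of $d(Z(t,k),Z(t,k_1))$. Since $Z(t,k_1)=ik+O(1)$ by \eqref{ysmall}, we get $Z(t,k)=ik+O(1)$, uniformly in $t$. The case $\Re k\le-2R$ is symmetric.

Hence $y$ is bounded on $\R\times\{|k|>3R\}$. Its singularity at $k=\infty$ is removable, and its value there is zero by \eqref{ysmall}. Finally, the integral form of \eqref{eqy} extends to real $k$ by dominated convergence.
\end{proof}

After subtracting $b(0)$ from both $b$ and $k$, we may assume $b(0)=0$. For real $t$ and large $|k|$ we set
$$
q(t)=\exp\Big(2i\int_0^tb\,ds\Big),\qquad\phi(t,k)=\exp\int_0^ty(s,k)\,ds .
$$
The function $\phi(t,\cdot)$ is holomorphic at infinity, with $\phi(t,\infty)=1$.

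\begin{Lemma}\label{mero}
If $|k_0|$ is large enough, each of the functions $q(t)$ and $\phi(t,k_0)$ is the restriction to $\R$ of a quotient of two entire functions of order at most two.
\end{Lemma}

\begin{proof}
We write $F^*(k)=\overline{F(\bar k)}$. The function
$$
\psi(t,k)=\exp\int_0^tZ(s,k)\,ds=e^{ikt-i\int_0^tb}\,\phi(t,k)
$$
and the function $\psi^*$ solve \eqref{KG} with $b$ in place of $a$. Let $w_1,w_2$ be the solutions with Cauchy data $(1,ik)$ and $(0,1)$ at $t=0$. They are entire in $k$. With $y_0=y(0,\cdot)$ we have $\psi=w_1+y_0w_2$ and $\psi^*=w_1+(y_0^*-2ik)w_2$, that is,
$$
\Big(\psi,\ \frac i{2k}\psi^*\Big)=(w_1,w_2)\,\Psi,\qquad
\Psi(k)=\begin{pmatrix}1&\frac i{2k}\\[2pt] y_0&1+\frac{i}{2k}\,y_0^*\end{pmatrix}.
$$
Since $\Psi(\infty)=I$, we can choose $\rho$ so large that $y$, $\Psi$ and $\Psi^{-1}$ are holomorphic and bounded for $|k|\ge\rho/2$.

Let $X=X(t,k)=\operatorname{diag}(e^{ikt},e^{-ikt})$. For real $t$, the row vector $v=e^{i\int_0^tb}\,(\psi,\frac i{2k}\psi^*)$ has two properties:
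\begin{equation}\label{RH}
v\,\Psi^{-1}\ \text{ is entire in }k,\qquad
vX^{-1}=\Big(\phi,\ \frac{iq}{2k}\,\phi^*\Big)=(1,0)+O(1/k).
\end{equation}

We turn these into a Fredholm equation. Let $H$ be the space of $L^2$ row vectors on the circle $|k|=\rho$. Let $H_+$ and $H_-$ be the subspaces spanned by the nonnegative and the negative powers of $k$, with projections $\Pi_\pm$. Multiplication by $\Psi^{\pm1}$ preserves $H_-$, and multiplication by $X^{\pm1}$ preserves $H_+$. Define
$$
\Gamma:H_+\to H_-,\qquad\Gamma g=\big(\Pi_-(g\Psi^{-1})\big)\Psi .
$$
If $g=\Pi_+v$, the first property in \eqref{RH} says that $v=g-\Gamma g$. The second says that $\Pi_+(vX^{-1})=(1,0)$. Hence
\begin{equation}\label{fred}
(I-K(t))\,g=(1,0)X,\qquad\text{where}\quad K(t)g=\Pi_+\big((\Gamma g)X^{-1}\big)X .
\end{equation}

The operator $K(t)$ on $H_+$ makes sense for all $t\in\C$, and $K(0)=0$. By Cauchy's estimates for $\Psi^{-1}$, the images under $\Gamma$ of $(k/\rho)^l(1,0)$ and $(k/\rho)^l(0,1)$ have norm $O(2^{-l})$. The singular values therefore satisfy
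$$
s_l(\Gamma)\le C2^{-l/2},\qquad s_l(K(t))\le Ce^{2\rho|t|}2^{-l/2},
$$
and $K$ is entire with values in the trace class. We recall that the Fredholm determinant is holomorphic on the trace class and that $|\det(I-K)|\le\prod_l(1+s_l(K))$; see \cite[Chapter~3]{Si}. So $\tau(t)=\det(I-K(t))$ is entire, $\tau(0)=1$, and
\begin{equation}\label{order}
\log|\tau(t)|\le\sum_l\log\big(1+Ce^{2\rho|t|}2^{-l/2}\big)\le C(1+|t|)^2 .
\end{equation}

Let $\ell$ be a bounded linear functional on $H$, and put $\ell_t(g)=\ell\big((g-\Gamma g)X^{-1}\big)$. For real $t$ with $\tau(t)\ne0$, equation \eqref{fred} and the formula for the determinant of a rank one perturbation give
$$
1+\ell(vX^{-1})=\frac{\det\big(I-K(t)+\ell_t(\cdot)\,(1,0)X\big)}{\tau(t)} .
$$
The rank one term has norm at most $Ce^{2\rho|t|}$ and shifts the singular values by at most one index. Thus the numerator is entire and also satisfies \eqref{order}.

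By \eqref{RH}, $iq/2$ is the coefficient of $1/k$ in the second component of $vX^{-1}$. For $|k_0|>\rho$, the number $\phi(t,k_0)-1$ is the value at $k_0$ of the first component of $\Pi_-(vX^{-1})$. Both are bounded functionals of $vX^{-1}$, and the lemma follows.
\end{proof}

We arrive at the linear result on which Theorems~\ref{T1} and \ref{T2} rest.

\begin{Th}\label{lin}
Let $a\in C^1([0,\infty))$ be real and bounded, with $a'$ bounded and uniformly continuous. If the transfer matrices of \eqref{KG} satisfy \eqref{growth2}, then $a'(t)\to0$ as $t\to\infty$.
\end{Th}

\begin{proof}
By the Arzel\`a--Ascoli theorem, it is enough to show that every limit $b$ as above is constant. By Lemma~\ref{mero}, the functions
$$
b=\frac{q'}{2iq},\qquad Z(\cdot,k_0)=ik_0-\frac{q'}{2q}+\frac{\phi'(\cdot,k_0)}{\phi(\cdot,k_0)}
$$
extend meromorphically to $\C$, where they still satisfy \eqref{ricb} with $k=k_0$.

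Let $t_0\in\C$, and let $\nu_1,\nu_2\in\mathbb Z$ be the orders of $q$ and $\phi(\cdot,k_0)$ at $t_0$. Then $b$ and $Z$ have at most simple poles at $t_0$, with residues $\nu_1/2i$ and $r=\nu_2-\nu_1/2$. The coefficient of $(t-t_0)^{-2}$ in \eqref{ricb} is $-r+r^2-\nu_1^2/4$. It must vanish, so
$$
(2r-1)^2-\nu_1^2=1 .
$$
Since $2r-1$ and $\nu_1$ are integers, this forces $\nu_1=0$.

Hence $q$ has neither zeros nor poles. It is then the quotient of two entire functions of finite order with the same zeros. By Hadamard's factorization theorem, $q$ is the exponential of a polynomial. So $b$ is a polynomial, and since it is bounded on $\R$ it is constant.
\end{proof}

\section{The energy for the quantum Vlasov system}\label{energy}

We go back to \eqref{QV}, \eqref{MX}, and begin by writing \eqref{QV} in terms of the usual Bogoliubov coefficients (cf.~\cite{KME}). For admissible data we set
$$
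\sigma=\sqrt{(1+2f_0)^2-|\zeta_0|^2}\ge1,\qquad
\alpha_0=\sqrt{\frac{1+2f_0+\sigma}2},\qquad\beta_0=\frac{\zeta_0}{2\alpha_0}.
$$
Then $0\le\alpha_0-1\le\sqrt{2f_0}$ and $|\beta_0|^2\le f_0$. Given a continuous $E$, let $\Theta=\int_0^t\omega\,ds$ and solve
\begin{equation}\label{bog}
\alpha'=\tfrac12We^{2i\Theta}\beta,\qquad\beta'=\tfrac12We^{-2i\Theta}\alpha
\end{equation}
with these initial values. By differentiation one checks that $|\alpha|^2-|\beta|^2=\sigma$ and that the solution of \eqref{QV} is
\begin{equation}\label{fz}
f=\frac{\sigma-1}2+|\beta|^2,\qquad\zeta=2\overline\alpha\beta e^{2i\Theta}.
\end{equation}
In particular $|\zeta|\le2\sqrt f+2f$. The mode function $w=(\overline\alpha e^{i\Theta}+\overline\beta e^{-i\Theta})/\sqrt{2\omega}$ satisfies
\begin{equation}\label{mode}
w''+\omega^2w=0,\qquad\Im(\overline ww')=\frac\sigma2,\qquad|w'|^2+\omega^2|w|^2=\omega(1+2f),
\end{equation}
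and consequently
\begin{equation}\label{cosh}
1+2f=\sigma\cosh d\Big(\frac{w'}w,\,i\omega\Big).
\end{equation}

Our assumptions on $\Lambda$ imply that
\begin{equation}\label{shell}
\mu\{l\le\omega_0\le l+1\}\le C(1+l)\qquad\text{for }l\ge0 .
\end{equation}
Since $\mu$ is invariant under translations in $k$, we have at all times
\begin{equation}\label{tails}
\int_{\omega>N}\omega^{-3}\,d\mu\le\frac CN,\qquad\int_{\omega\le N}\omega^{-1}\,d\mu\le CN\qquad(N\ge1).
\end{equation}

\begin{Prop}\label{gwp}
Admissible data have a unique solution on $[0,\infty)$. It satisfies
\begin{equation}\label{cons}
\frac12E^2+2\kappa\int\omega f\,d\mu=\mathcal E .
\end{equation}
The functions $E,J,P,G$ are bounded, $E$ is uniformly continuous, and
\begin{equation}\label{Jslow}
|J(t)-J(s)|\le C\int_s^t|E|\,dr\qquad\text{for }s\le t .
\end{equation}
\end{Prop}

\begin{proof}
We denote by $\|\cdot\|$ the norm of $\mathcal L=L^2(\omega_0\,d\mu)$.

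\smallskip
$1)$ \emph{A linear estimate.} Let $0\le t\le1$, $h\in L^2(0,1)$, and let $g(s,k,\xi)$ be $C^1$ in $s$, with $|g|+|\partial_sg|\le1/\omega_0$. We claim that
\begin{equation}\label{planch}
\Big\|\int_0^te^{-2i\omega_0s}g(s)h(s)\,ds\Big\|\le C\|h\|_{L^2(0,t)} .
\end{equation}
Put $F(s,\lambda)=\int_0^se^{-2i\lambda r}h(r)\,dr$. By Plancherel's theorem, the norm of $F(s,\cdot)$ in $H^1(\R)$ is at most $C\|h\|_{L^2(0,s)}$. By \eqref{shell},
$$
\int\frac{|F(s,\omega_0)|^2}{\omega_0}\,d\mu\le C\sum_{l=0}^\infty\ \sup_{[l,l+1]}|F(s,\cdot)|^2\le C\|h\|^2_{L^2(0,s)} .
$$
The integral in \eqref{planch} equals $g(t)F(t,\omega_0)-\int_0^t\partial_sg\,F(s,\omega_0)\,ds$, and the claim follows.

\smallskip
$2)$ \emph{Local solutions.} Let $N\ge1$, $\delta\le1/N$, and let $E\in C([0,\delta])$ with $|E|\le N$. Then $|A|\le1$, so $|\omega-\omega_0|\le1$ and $\omega$ is comparable with $\omega_0$. By \eqref{bog}, the vector $x=(\alpha-1,\beta)$ solves
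$$
x'=\frac W2\begin{pmatrix}0&e^{2i\Theta}\\e^{-2i\Theta}&0\end{pmatrix}x+\begin{pmatrix}0\\e^{-2i\omega_0t}gE\end{pmatrix},
\qquad g=\frac p{2\omega^2}\,e^{-2i(\Theta-\omega_0t)},
$$
and $\|x(0)\|^2\le3\int\omega_0f_0\,d\mu$. The coefficient matrix and the functions $\omega_0g$, $\omega_0\partial_tg$ are bounded, and are Lipschitz functions of $E$ in the uniform norm, with constants depending on $N$. By \eqref{planch} and Gronwall's lemma, $x\in C([0,\delta];\mathcal L)$ and
$$
\|x(t)-x(0)\|\le C_N\sqrt\delta,\qquad\|x(t)-\tilde x(t)\|\le C_N\sqrt\delta\,\sup|E-\tilde E|,
$$
where $\tilde x$ corresponds to a second field $\tilde E$ with $|\tilde E|\le N$. The constants may also depend on $\mathcal E$.

By \eqref{fz} and \eqref{tails}, $J,P,G$ are continuous in $t$ and bounded by $C(1+\|x\|)^2$. On bounded sets they are Lipschitz with respect to $x\in\mathcal L$, to $A$, and to $\Theta-\omega_0t\in L^\infty$. Therefore the map
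$$
E\mapsto E_0+P(0)-P(t)+\int_0^t(EG-J)\,ds
$$
has values bounded by $C_0+C_N\sqrt\delta$, with $C_0$ independent of $N$, and has Lipschitz constant $C_N\sqrt\delta$. For $N=C_0+1$ and $\delta$ small it is a contraction of the ball $|E|\le N$. This gives a solution on an interval whose length depends on the data only through $\mathcal E$. The same estimate with larger $N$ gives uniqueness.

\smallskip
$3)$ \emph{Conservation of energy.} Let $H=2\kappa\int\omega f\,d\mu$, and let a subscript $L$ indicate that an integral is restricted to $\omega_0\le L$. From \eqref{QV},
$$
H_L'=E\,(J_L-EG_L+P_L').
$$
As $L\to\infty$, the truncated integrals converge uniformly on $[0,\delta]$. More precisely, \eqref{tails} and the compactness of $x([0,\delta])$ in $\mathcal L$ give
$$
P-P_L=o(L^{-1/2}),\qquad|P_L'|\le C\int_{\omega_0\le L}|\zeta|\,d\mu=O(L^{1/2}).
$$
The function $D=E+P$ is $C^1$, with $D'=EG-J$, and
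$$
EP_L'=\big(DP_L-\tfrac12P_L^2\big)'-D'P_L-(P-P_L)P_L' .
$$
We integrate and let $L\to\infty$. Writing $[\,\cdot\,]$ for the increment between $0$ and $t$, we find
$$
[H]=-\int_0^t(E+P)D'\,ds+\big[DP-\tfrac12P^2\big]=-\big[\tfrac12E^2\big].
$$
This is \eqref{cons}. After a translation in $k$, the values at time $\delta$ are admissible data with the same energy. So the solution is global.

\smallskip
$4)$ \emph{Uniform bounds.} From \eqref{cons}, \eqref{tails} and $|\zeta|\le2\sqrt f+2f$ we get, for all $t$,
$$
\int\frac{|\zeta|}\omega\,d\mu\le C,\qquad\int_{\omega>L}\frac{|\zeta|}\omega\,d\mu\le CL^{-1/2}.
$$
Hence $E,J,P,G$ are bounded and $D$ is Lipschitz on $[0,\infty)$. If we insert in $P$ a smooth cutoff $\eta(\omega/L)$, we change it by $O(L^{-1/2})$, and by \eqref{QV} the result has a bounded derivative. So $P$ and $E=D-P$ are uniformly continuous. Finally $|(pf/\omega)'|\le|E|\,(f+|\zeta|)/\omega$, which gives \eqref{Jslow}.
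\end{proof}

The uncertainty relation turns \eqref{cons} into a bound for all the solutions of the mode equation.

\begin{Lemma}\label{transfer}
Let $T(t,s;k,\xi)$ be the transfer matrix of $w''+\omega^2w=0$. For every $L>0$ there is a constant $C_L$ such that
$$
\int_{|k-A(s)|\le L,\ |\xi|\le L}\|T(t,s;k,\xi)\|\,d\mu\le C_L
$$
for all $s,t\ge0$ with $|A(t)-A(s)|\le L$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the fundamental matrix formed with the real and imaginary parts of the mode function. By \eqref{mode},
$$
\det\Phi=\frac\sigma2\ge\frac12,\qquad\|\Phi\|^2\le\Big(\omega+\frac1\omega\Big)(1+2f).
$$
Thus $\|T(t,s)\|\le2\|\Phi(t)\|\,\|\Phi(s)\|\le\|\Phi(t)\|^2+\|\Phi(s)\|^2$, and we conclude by \eqref{cons}.
\end{proof}

It remains to bound the potential. We shall use two classical facts about the operator $-d^2/dt^2-V$ on $[0,\infty)$, with $V$ real and continuous. First, if $V\le C(1+t^2)$, the operator is in the limit point case \cite[Chapter~9]{CL}. Then for $\lambda^2\in\C_+$ the equation $w''+(\lambda^2+V)w=0$ has exactly one $L^2$ solution with $w(0)=1$. Second, by the Borg--Marchenko theorem, the function $\lambda^2\mapsto w'(0)$ determines $V$; see \cite{Be}.

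\begin{Lemma}\label{bounded}
Under either assumption of Theorem~\ref{T1}, $A$ is bounded.
\end{Lemma}

\begin{proof}
If the data are mixed, there are $\varepsilon>0$ and a bounded set $B$ of positive measure on which $\sigma\ge1+2\varepsilon$. By \eqref{fz}, $f\ge\varepsilon$ on $B$ at all times. Then \eqref{cons} gives $2\kappa\varepsilon\int_B|k-A(t)|\,d\mu\le\mathcal E$, so $A$ is bounded.

Otherwise $n\ge2$, $\sigma=1$ almost everywhere, and $f_0=\zeta_0=0$ on a bounded set $B$ of positive measure. On $B$ we have $w'(0)/w(0)=i\omega_0$. Suppose that $|A(s_j)|\to\infty$. By \eqref{cons}, $\int_Bf(s_j)\,d\mu\to0$, and along a subsequence $f(s_j)\to0$ almost everywhere on $B$. We fix $k$ such that this convergence holds on a set of $\xi$ of positive measure with $(k,\xi)\in B$. The corresponding values $\lambda=\omega_0$ fill a set $B'\subset(0,\infty)$ of positive measure, and the mode equation reads
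$$
w''+(\lambda^2+V)w=0,\qquad V(t)=(k-A(t))^2-k^2,\qquad V(s_j)\to+\infty .
$$

Let $Z_j(t,\lambda)$ solve the associated Riccati equation with $Z_j(s_j,\lambda)=i\sqrt{V(s_j)}$. By \eqref{flux}, $Z_j(0,\cdot)$ is a holomorphic map of the first quadrant into $\C_+$. For $\lambda\in B'$ the flow is isometric, so by \eqref{cosh}
$$
d\big(Z_j(0,\lambda),i\lambda\big)\le d\Big(i\sqrt{V(s_j)},\,i\sqrt{\lambda^2+V(s_j)}\Big)+\operatorname{arcosh}\big(1+2f(s_j)\big)\to0 .
$$
By $(*)$, every limit point of the normal family $z_j(0,\cdot)$ has the boundary values $(\lambda-1)/(\lambda+1)$ on $B'$. A bounded holomorphic function is determined by its boundary values on a set of positive measure \cite[Chapter~II]{G}. Hence $Z_j(0,\lambda)\to i\lambda$ in the whole quadrant.

Write $Z_j=w_j'/w_j$ with $w_j(0)=1$. By \eqref{flux},
$$
\Im(\lambda^2)\int_0^{s_j}|w_j|^2\,dt\le\Im Z_j(0,\lambda).
$$
By Fatou's lemma, the solution with Cauchy data $(1,i\lambda)$ belongs to $L^2(0,\infty)$, just as for the zero potential. Since $E$ is bounded, $V\le C(1+t^2)$. The Borg--Marchenko theorem now gives $V\equiv0$, a contradiction.
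\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{concl}

By Lemma~\ref{bounded}, Theorem~\ref{T1} follows from part $i)$ of Theorem~\ref{T2}. So we assume first that $A$ is bounded. Lemma~\ref{transfer} then gives
\begin{equation}\label{Tb}
\sup_{t\ge0}\int_{|k|,|\xi|\le L}\|T(t,0;k,\xi)\|\,d\mu<\infty\qquad\text{for every }L>0 .
\end{equation}

\smallskip
$1)$ \emph{The field and the current.} We apply Fatou's lemma to \eqref{Tb} along integer times. It shows that, for almost every $\xi$, condition \eqref{growth2} holds with $a=A$ and $M^2=m^2+|\xi|^2$. (For $n=1$ this is immediate, with $M=m$.) By Proposition~\ref{gwp}, $A'=-E$ is bounded and uniformly continuous. Theorem~\ref{lin}, applied with one such $\xi$, gives $E(t)\to0$. The third limit in \eqref{decay} follows from \eqref{cons}.

Next, fix $N>0$. By \eqref{Jslow} and \eqref{MX2}, as $t\to\infty$,
$$
NJ(t)=\int_t^{t+N}J\,ds+o(1)=P(t)-P(t+N)+o(1).
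$$
Since $P$ is bounded and $N$ is arbitrary, $J(t)\to0$.

\smallskip
$2)$ \emph{The final distribution.} Let $n\ge2$. For fixed $k$ we regard the mode equation as \eqref{osc} with
$$
\lambda=|\xi|,\qquad a=0,\qquad R=0,\qquad V=(k-A)^2+m^2 .
$$
By \eqref{Tb} and Fatou's lemma, for almost every $k$ condition \eqref{growth} holds on all compact intervals $I\subset(0,\Lambda)$. The function $V$ is bounded and $V'\to0$. So every sequence $t_j\to\infty$ has a subsequence for which \eqref{transl} holds with a constant $U\ge m^2$, and then $\hat Z_+=i\sqrt{\lambda^2+U}$. By part $iii)$ of Proposition~\ref{rem},
$$
d\big(Z_+(t,\lambda),\,i\omega(t)\big)\to0\quad\text{in measure on }I,\qquad\text{as }t\to\infty .
$$
The distance between $w'/w$ and $Z_+$ does not depend on $t$, and it is finite almost everywhere by part $i)$ of the same proposition. It follows from \eqref{cosh} that
$$
1+2f(t,k,\xi)\to\sigma\cosh d\Big(\frac{w'(0)}{w(0)},\,Z_+(0,|\xi|)\Big)=:1+2f_\infty(k,\xi)
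$$
locally in measure with respect to $\xi$, for almost every $k$. By dominated convergence in $k$, the family $f(t,\cdot)$ is Cauchy in measure on bounded sets of $(k,\xi)$. This proves part $i)$ of Theorem~\ref{T2}, and with it Theorem~\ref{T1}.

\smallskip
$3)$ \emph{Limit profiles.} We now drop the assumption on $A$ and take $E_\infty$ as in part $ii)$ of Theorem~\ref{T2}. Like $E$, it is bounded and uniformly continuous. The function $a(t)=-\int_0^tE_\infty$ is bounded on $[0,\infty)$ and is the locally uniform limit of $A(t_j+t)-A(t_j)$. The transfer matrices associated with $a$ are
$$
T_\infty(t,0;k,\xi)=\lim_{j\to\infty}T\big(t_j+t,\,t_j;\,k+A(t_j),\,\xi\big).
$$
By Lemma~\ref{transfer} with $L>\sup|a|$ and Fatou's lemma, they satisfy \eqref{Tb}. As in step $1)$, Theorem~\ref{lin} gives $E_\infty(t)\to0$. The proof of Theorem~\ref{T2} is complete.
\qed

\end{document}
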